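# The derived length of finite transformation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let M be a topological manifold with finitely generated homology. I prove that, for all large primes p, every finite group of exponent p acting effectively on M is metabelian. More generally, in any finite p-group acting effectively on M, the elements of order p of the commutator subgroup commute. Consequently, a finite group of square-free exponent acting effectively on M has a normal, nilpotent and metabelian subgroup of bounded index. The bound 2 on the derived length is independent of M and cannot be lowered.

**Contents**

Introduction
Section 1. Overview
Section 2. Cochains on the Heisenberg group
Section 3. Heisenberg subgroups of transformation groups
Section 4. Derived length
Section 5. Further questions
References

## Introduction

Which families of finite groups can act effectively on one compact manifold? The question is posed in this form in [Sz1, Question 1.1]. There are two basic restrictions. The groups have bounded rank ([MS], [CMPS]). They are also nilpotent up to bounded index: this is the revised conjecture of Ghys, proved by Csikós, Pyber and Szabó [CPS]. In the other direction, infinitely many finite Heisenberg groups act on T²×S² [CPS], and all groups of nilpotency class two and bounded rank act on a single manifold [Sz2, Theorem B].

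This leaves the problem of how far from abelian the nilpotent groups can be. It is asked in [CPS, §1] whether they have class two up to bounded index; see also [Mun, §7]. For smooth actions in dimension four they do [MSC]. A weaker form of the question asks for derived length two. In higher dimensions I know of no published bound on the derived length which is independent of the manifold, even for groups of prime exponent.

In this paper I settle the weaker form for groups of prime exponent, and hence for groups of square-free exponent. I do not settle the question about the nilpotency class. For p-groups of arbitrary exponent I obtain a restriction on the commutator subgroup, but no bound on the derived length.

The main point is that a Heisenberg group, although it can act, cannot do so from inside the commutator subgroup of a larger group which centralizes its center. An action is described homologically by a twisting cochain D = D₂ + D₃ + ⋯. The larger group forces D₂, and one component of D₃, to vanish on the Heisenberg subgroup. Once these are gone, a weight argument shows that the whole of D can be made to vanish on the center. Smith theory then shows that the action is not effective.

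The tools are classical. Twisting cochains come from [Bro] and [Gug]. The use of weights to control higher products is familiar from rational homotopy theory [Mor], and eigenvalues of automorphisms of order prime to p are applied to the Borel spectral sequence in [CPS]. Here, however, the automorphisms do not act on the manifold. The spectral sequence of the Heisenberg group of order p³ was computed by Leary [Le1], [Le2]. I derive the small part that is needed, over all the rings Z/pᵉ.

## 1. Overview

### 1.1. Definitions and conventions

*Setup* 1.1.1. Throughout, M is a nonempty Hausdorff, second countable topological manifold of dimension n, and H_*(M;Z) is finitely generated. M may have boundary and need not be compact. Actions are by homeomorphisms. The letter p denotes an odd prime, and k = F_p. Cohomology has coefficients in k unless others are shown.

*Definition* 1.1.2. A group G is *metabelian* if [G,G] is abelian. A finite group has *rank at most ρ* if each of its subgroups can be generated by ρ elements.

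*Definition* 1.1.3. A *Heisenberg p-group* is a group isomorphic to the group U of upper unitriangular 3×3 matrices over Z/pᵉ, for some e ≥ 1. Its center Z is cyclic of order pᵉ. I write Z₁ for the subgroup of order p in Z. It lies in every nontrivial normal subgroup of U.

### 1.2. Main results

A. *Derived length.*

**Theorem 1.2.1.** *There is a number p₀(M) with the following property. If p > p₀(M) and a finite p-group G acts effectively on M, then any two elements of order p in [G,G] commute. In particular, if G has exponent p then G is metabelian.*

**Theorem 1.2.2.** *There is a number C(M) such that every finite group of square-free exponent acting effectively on M has a normal, nilpotent and metabelian subgroup of index at most C(M).*

The Heisenberg groups of order p³ act on T²×S³ for all p [CPS, §2]. So "metabelian" cannot be replaced by "abelian" in either theorem.

B. *Congruence quotients.* For a group Γ, let Γᵐ be the subgroup generated by the m-th powers.

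**Theorem 1.2.3.** *Let Γ be a finitely generated torsion-free nilpotent group which is not metabelian. If Γ/Γᵐ acts effectively on M, then the prime divisors of m are bounded in terms of Γ and M.*

C. *The obstruction.* All three theorems are deduced from the next one.

**Theorem 1.2.4.** *Assume that p > 4n+6 and that H_\*(M;Z) has no p-torsion. Let a finite group G act on M, trivially on H_\*(M;Q). Let U ⊂ [G,G] be a Heisenberg p-group whose center Z is central in G. Then Z₁ acts trivially on M.*

*Remark* 1.2.5. The assumption on torsion is essential. Let Γ be as in 1.2.3, viewed as a lattice in a simply connected nilpotent Lie group N. Then Γ/Γᵖ acts freely on the nilmanifold Γᵖ\N and trivially on its rational homology, in a dimension independent of p.

## 2. Cochains on the Heisenberg group

### 2.1. Filtration and weights

2.1.1. Let Cʳ be the space of normalized r-cochains on U with values in k. Let Cʳ_q be the subspace of cochains which vanish whenever more than q of their arguments lie in Z. Thus Cʳ_r = Cʳ, and Cʳ_q = 0 for q < 0. One has

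$$dC^r_q\subset C^{r+1}_{q+1},\qquad C^r_q\cdot C^{r'}_{q'}\subset C^{r+r'}_{q+q'} .$$

Setting FⁱCʳ = Cʳ_{r−i} gives the multiplicative filtration of [HS, Ch. II]. Its spectral sequence is that of the central extension Z → U → U/Z, and

$$E_2=H^*(U/Z)\otimes H^*(Z)=\big(\Lambda(a,b)\otimes k[s,t]\big)\otimes\big(\Lambda(c)\otimes k[u]\big).$$

Here a, b, c have degree 1 and are the reductions of the three matrix coordinates. The classes s, t, u have degree 2 and are the reductions of the integral Bocksteins of these coordinates.

The extension class is the product of the first two coordinates, and transgression commutes with the Bockstein. So, up to signs which play no role,

$$d_2c=ab,\qquad d_2u=0,\qquad d_3u=\alpha:=sb-at. \tag{1}$$

In particular, the image of d₂ consists of the multiples of ab in the even rows.

2.1.2. Identify k^× with the group of (p−1)-st roots of unity in Z/pᵉ, and let τ ∈ k^× act on U by conjugation with diag(τ², τ, 1). A cochain or a class has *weight w* if pulling back by τ multiplies it by τʷ, for all τ. The filtered complex C* is the direct sum of its weight subcomplexes, and weights add under products. The classes a, b, s, t have weight 1, while c and u have weight 2.

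A weight is only defined modulo p−1. But a monomial in the six generators has an *integer weight*, the sum of the numbers just listed. If the monomial lies in E₂^{r−q,q} and has δ factors from a, b, s, t, counted with multiplicity, then its integer weight is

$$w=\delta+2\lceil q/2\rceil,\qquad\text{and}\qquad r/2\le w\le r+1. \tag{2}$$

For the rest of this section assume that

$$3\le r<p/2 .$$

Then all integer weights in total degrees r and r+1 lie in [0, p−2], so they are determined by their residues.

*Definition* 2.1.3. Let μ: U×Z → U be the multiplication. A 3-cocycle f is *inert* if the Künneth component of μ*[f] in H¹(U)⊗H²(Z) is zero.

Since μ commutes with k^×, the weight components of an inert cocycle are inert.

### 2.2. The first columns of the spectral sequence

**Lemma 2.2.1.** *Let 0 ≠ v ∈ E₂^{r−q,q} be a combination of monomials with δ ≤ 1. Assume that d₂v = 0 and d₃v = 0. If q is even, assume also that d₄v = 0. Then r = 3, v has weight 3, and no cocycle of weight 3 representing v is inert.*

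*Proof.* Let ℓ denote a nonzero combination of a, b, and λ a nonzero combination of s, t. Up to a scalar, v is one of

$$cu^N,\quad \lambda cu^N,\quad u^N,\quad \lambda u^N,\quad \ell cu^N,\quad \ell u^N .$$

We have N < p, and N ≥ 1 in the last four cases because r ≥ 3.

The first two elements have nonzero d₂. For the next two, d₃ equals Nαu^{N−1} and Nλαu^{N−1} respectively. These are not multiples of ab, so they are nonzero in E₃.

For the fifth, ℓc is a d₂-cycle, and d₃(ℓc) = 0 because ℓc lies in row 1. If ℓ = l₁a + l₂b, then

$$d_3(\ell c u^N)=\pm N\,c\,ab\,(l_1s+l_2t)\,u^{N-1}.$$

This is a nonzero element of an odd row, so it is nonzero in E₃.

Hence v = ℓu^N. Its degree and its weight are both r = 2N+1.

I claim that v is a permanent cycle. Take a monomial of degree 2N+2 and weight 2N+1. Its degree minus its weight is the number of factors s, t minus the number of factors c. If c is absent, there is one factor s or t, so the monomial lies in a column ≤ 4 and in a row ≥ 2N−2. If c is present, there are two such factors, so the column is ≤ 6; the row is odd, hence ≥ 2N−3. The differentials dᵢv with i ≥ 5 land in rows ≤ 2N−4, and therefore vanish. This proves the claim.

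Let ξ ∈ F¹Cʳ be any cocycle of weight 2N+1 representing v. Of the two standard generators of U, let x be one with ℓ(x) ≠ 0, and let y be the other. The subgroup A = ⟨x⟩×Z is normal in U and stable under k^×. Write

$$H^*(A)=\Lambda(a',c)\otimes k[s',u],$$

where a′ and s′ come from ⟨x⟩. This ring has only two monomials of degree and weight 2N+1. Therefore

$$[\xi]|_A=\gamma\,a'u^N+\kappa\,c\,s'u^{N-1},$$

and γ ≠ 0 by the naturality of the spectral sequence.

This class is invariant under conjugation by U. One of y, y⁻¹ acts by c ↦ c+a′, u ↦ u+s′, fixing a′ and s′. Comparing the coefficients of a′s′u^{N−1} gives Nγ + κ = 0, so κ ≠ 0. If N ≥ 2, comparing the coefficients of cs′²u^{N−2} gives (N−1)κ = 0, which is impossible.

So N = 1 and r = 3. The restriction of μ*[ξ] to ⟨x⟩×Z has the nonzero component γa′⊗u. Hence ξ is not inert. ∎

The factor N(N−1) implicit in this computation is the one in Leary's formula for d₄ [Le2].

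### 2.3. Deep cochains

*Definition* 2.3.1. For r ≥ 3, let 𝒟ʳ ⊂ Cʳ be the sum, over the integers w with 2 ≤ w ≤ 2r−2, of the weight w parts of the spaces

$$C^r_{q(r,w)},\qquad q(r,w)=\min\big(r-1,\ 2\lfloor w/2\rfloor-2\big).$$

The elements of 𝒟ʳ are called *deep*. Since q(r,w) < r, a deep cochain restricts to zero on Z.

**Lemma 2.3.2.** *Let 3 ≤ r < p/2, and let f ∈ Cʳ satisfy*

$$df\in\sum_{i+j=r+1,\ \ i,j\ge3}\mathcal D^i\cdot\mathcal D^j .$$

*If r = 3, assume in addition that the cocycle f is inert. Then f ∈ 𝒟ʳ + dC^{r−1}.*

*Proof.* The hypotheses pass to weight components. So assume that f has weight w, where 0 ≤ w ≤ p−2, and put m = ⌊w/2⌋.

Consider a product of summands of 𝒟ⁱ and 𝒟ʲ indexed by w₁ and w₂. We have 4 ≤ w₁+w₂ ≤ 2r−2 ≤ p−2. So the product contributes to df only if w₁+w₂ = w as integers. It follows that df = 0 unless 4 ≤ w ≤ 2r−2, and that in all cases

$$df\in C^{r+1}_{q'},\qquad q'=\min(r-1,\ 2m-4). \tag{3}$$

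Change f by a coboundary of weight w so that f ∈ Cʳ_q with q ≥ −1 as small as possible. Suppose that f is not deep; in particular, q ≥ 0. Then either w lies outside [2, 2r−2] and df = 0, or else q > q(r,w) ≥ q′.

In both cases f ∈ F^{r−q} and df ∈ F^{r−q+2}. So f defines a class v ∈ E₂^{r−q,q} of weight w. It is nonzero by the minimality of q.

By (2) we have 2 ≤ w ≤ r+1 ≤ 2r−2, and all the monomials of v have δ = w − 2⌈q/2⌉. If δ ≥ 2, then q ≤ r−2 and ⌈q/2⌉ ≤ m−1. This gives q ≤ q(r,w), and f would be deep.

Hence δ ≤ 1, and q equals 2m−1 or 2m. By (3), the filtration of df exceeds r−q by at least q − (2m−4) + 1. This number is 4 if q is odd and 5 if q is even. So v satisfies the hypotheses of Lemma 2.2.1. That lemma says that r = 3 and that f is not inert, a contradiction. ∎

## 3. Heisenberg subgroups of transformation groups

In this section I prove Theorem 1.2.4, and its hypotheses are in force. The group G preserves each component of M, and an action which is trivial on the interior is trivial. So we may assume that M is connected and has no boundary.

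### 3.1. The twisting cochain of an action

3.1.1. Let R = Z₍ₚ₎, let S be the singular cochain complex of M over R, and let V_R be its cohomology. Since H_*(M;R) is free, V_R is free and is a deformation retract of S. Denote the inclusion, the projection and the homotopy by ι, π and h. The module V_R lies in degrees 0,…,n, and G acts on it trivially.

For a subgroup K ⊂ G, the equivariant cohomology H*_K(M;R) is computed by C*(K;R)⊗S. The differential is the tensor product differential plus the cup product with the 1-cochain φ(g) = g−1 ∈ End S.

Apply the perturbation lemma [Gug] to this last term. It replaces the complex by C*(K;R)⊗V_R with the differential d + D|_K, where

$$D=\sum_{r\ge1} D_r,\qquad D_r=\pm\,\pi\varphi(h\varphi)^{r-1}\iota\ \in\ C^r(G;R)\otimes \operatorname{End}^{1-r}(V_R).$$

The construction commutes with restriction to subgroups and with reduction modulo p. We have D₁ = 0 because the action on V_R is trivial, and D_r = 0 for r > n+1. The identity (d+D)² = 0 reads

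$$dD_r=-\sum_{i+j=r+1}D_iD_j . \tag{4}$$

This is the twisting cochain, in the sense of [Bro], of the Borel fibration.

3.1.2. Let r ≥ 2 and g ∈ C^{r−1}(K;R)⊗End^{1−r}(V_R). The element g is nilpotent. Conjugating d+D by 1+g gives a new twisting cochain on K, which computes the same cohomology for all subgroups of K, compatibly with restriction. This operation replaces D_r by D_r − dg and does not change D_i for i < r. I call it a *change of gauge*. The same applies over k.

### 3.2. The terms of degree two and three

Put V = V_R⊗k = H*(M), and fix a homogeneous basis of V. The *entries* of D_r are its matrix coefficients, which are r-cochains.

**Lemma 3.2.1.** *After a change of gauge on G and reduction modulo p, we have D₂|_U = 0, and the entries of D₃|_U are inert cocycles.*

*Proof.* By (4), D₂ is a cocycle with coefficients in a free R-module. Every class in H²(G;R) = Hom(G, Q/R) is inflated from G/[G,G]. So after a change of gauge the cochain D₂ itself is inflated from G/[G,G]. Now reduce modulo p. Since U ⊂ [G,G], we have D₂|_U = 0, and then D₃|_U is a cocycle by (4).

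As Z is central in G, the multiplication μ: G×Z → G is a homomorphism. It agrees modulo [G,G] with the projection pr: G×Z → G. Hence μ\*D₂ = pr\*D₂, and by (4) the cochain

$$\mu^*D_3-\mathrm{pr}^*D_3$$

is a cocycle on G×Z.

Consider the Künneth components of its entries in H¹(G)⊗H²(Z). They restrict to zero on U×Z, because every homomorphism G → k vanishes on U. The entries of pr\*[D₃|_U] lie in H³(U)⊗H⁰(Z). So the entries of μ\*[D₃|_U] have no component in H¹(U)⊗H²(Z). ∎

This is the only place where the larger group G is used.

### 3.3. Restriction to the center

**Lemma 3.3.1.**

1. *Z does not act freely on M.*
2. *The restriction H^j_U(M) → H^j_Z(M) is zero for n+4 ≤ j < p/2.*

*Proof.* Restrict D to U. I first make all its entries deep, by induction on r = 3,…,n+1. Suppose that the entries of D_i are deep for 3 ≤ i < r. By (4) and Lemma 3.2.1, each entry of D_r satisfies the hypotheses of Lemma 2.3.2. So a change of gauge on U makes the entries of D_r deep, leaving the earlier terms as they were.

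At the end we have D|_Z = 0. Therefore H*_Z(M) ≅ H*(Z)⊗V, which is nonzero in every degree. If Z acted freely, this would be the cohomology of the n-manifold M/Z. This proves 1.

For 2, represent a class of degree j by

$$\zeta=\sum_{r=j-n}^{j}\zeta_r,\qquad \zeta_r\in C^r\otimes V^{j-r},\qquad (d+D)\zeta=0 .$$

All the indices satisfy 4 ≤ r < p/2, and

$$d\zeta_r=-\sum_{i\ge3}D_i\,\zeta_{r+1-i}.$$

Suppose that the entries of the components before ζ_r are deep. By Lemma 2.3.2 there is g ∈ C^{r−1}⊗V^{j−r} such that ζ_r − dg has deep entries. Replace ζ by ζ − (d+D)g; the earlier components do not change. By induction, the class has a representative all of whose entries are deep. This representative restricts to zero on Z. ∎

### 3.4. Fixed points

For a smooth action, the class in the next lemma is the equivariant Thom class of a normal bundle. The construction for continuous actions goes back to [Bo]; I include the argument.

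**Lemma 3.4.1.** *Suppose that Z₁ acts nontrivially on M and fixes a point x. Then there is a class η ∈ H^m_U(M), with 0 < m ≤ n, whose restriction to H^m_{Z₁}({x}) = H^m(Z₁) is not nilpotent.*

*Proof.* Let F be the fixed set of Z₁. By Smith theory ([Bo, Ch. V], [Bre, V.16]), F is locally connected and each of its components is a cohomology manifold over k. Let n−m be the dimension of the component through x, and let F′ be the union of all components of this dimension. It is U-invariant, and it is open and closed in F.

By duality, the local cohomology sheaves of M with supports in F′ vanish outside degree m, and in degree m they form a local system L of rank one on F′. If m were 0, then F′ would have interior points. This is excluded by Newman's theorem, which says that a nontrivial periodic homeomorphism of a connected manifold fixes no nonempty open set pointwise. So 0 < m ≤ n.

For a subgroup K ⊂ U and a K-invariant open set W, we obtain

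$$H^j_K(W,\,W\smallsetminus F')=H^{j-m}_K(W\cap F';L). \tag{5}$$

Take K = Z₁ and let W shrink to a point y ∈ F′. The natural map from (5) to H^j_{Z₁}(W) becomes, in the limit, a map of H*(Z₁)-modules

$$H^{*-m}(Z_1)\otimes L_y\longrightarrow H^*(Z_1).$$

It is bijective in degrees greater than n+1, since Z₁ acts freely on W∖F′ for small W. Hence a generator of L_y maps to an element of H^m(Z₁) which is not nilpotent.

These maps identify L with the constant sheaf H^m(Z₁). The identification is U-equivariant, because U centralizes Z₁. So L has a nowhere vanishing U-invariant section. By (5), with K = U and W = M, this section is a class in H^m_U(M, M∖F′). Let η be its image in H^m_U(M). ∎

*Proof of Theorem* 1.2.4. By Lemma 3.3.1(1), some nontrivial subgroup of Z fixes a point x. Hence Z₁ fixes x.

Suppose that Z₁ acts nontrivially, and take η from Lemma 3.4.1. Some power of η has degree j with n+4 ≤ j ≤ 2n+3, and j < p/2 because p > 4n+6. By Lemma 3.3.1(2), this power restricts to zero in H^j_Z(M), and therefore in H^j_{Z₁}({x}). This contradicts the choice of η. ∎

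## 4. Derived length

### 4.1. Finding a Heisenberg subgroup

**Lemma 4.1.1.** *Let G be a nilpotent group and N a nonabelian normal subgroup. Then there are x, y ∈ N such that [x,y] is a nontrivial central element of G.*

*Proof.* Let N_i be the intersection of N with the i-th term of the upper central series of G, so that N₀ = 1. Choose i, j with [N_i, N_j] ≠ 1 and i+j minimal. Take x ∈ N_i and y ∈ N_j which do not commute.

A conjugation in G sends x to xx′ and y to yy′, where x′ ∈ N_{i−1} and y′ ∈ N_{j−1}. By minimality, x′ centralizes N_j and y′ centralizes N_i. Since [N_i, N_j] ⊂ N_i ∩ N_j, we get

$$[xx',yy']=[x,yy']=[x,y].$$

So [x,y] is central. ∎

*Remark* 4.1.2. Suppose that x and y have order dividing pᵉ and that [x,y] is central of order exactly pᵉ. Then ⟨x,y⟩ is a quotient of the Heisenberg group over Z/pᵉ in which Z₁ survives. So it is that Heisenberg group, and its center is generated by [x,y].

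4.1.3. The elementary abelian groups acting effectively on M have bounded rank ([MS], [CMPS, Theorem 1.8]). Consequently all finite groups acting effectively on M have rank at most some ρ = ρ(M); see [CPS, §3].

A group of prime exponent l and rank at most ρ has order at most l^{ρ(ρ+1)/2}. Indeed, a maximal abelian normal subgroup has order at most l^ρ and is its own centralizer. So the quotient by it embeds in a Sylow l-subgroup of GL_ρ(F_l).

### 4.2. Proofs of the main theorems

Let B be the sum of the rational Betti numbers of M. Let p₀(M) be the largest of 4n+6, B+1, ρ(ρ+1)/2, and the primes dividing the order of the torsion subgroup of H_*(M;Z).

For p > p₀(M), the group GL_B(Q) has no element of order p. So every finite p-group acting on M acts trivially on H_*(M;Q), and Theorem 1.2.4 applies to it.

*Proof of Theorem* 1.2.1. By 4.1.3, the order of G/Gᵖ is less than pᵖ. By P. Hall's criterion, a p-group with this property is regular. In a regular p-group the elements of order dividing p form a subgroup. (For both facts see [Hup, III.10].)

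Hence N = {g ∈ [G,G] : gᵖ = 1} is a normal subgroup of G. If it were nonabelian, then 4.1.1 and 4.1.2 would give a Heisenberg p-group inside [G,G] whose center is central in G. By Theorem 1.2.4, the action would not be effective. ∎

*Proof of Theorem* 1.2.2. By [CPS, Theorem 1.4], a finite group G acting effectively on M has a nilpotent normal subgroup N of index bounded in terms of M. If the exponent of G is square-free, then N is a direct product of groups of prime exponent, its Sylow subgroups.

The product of those belonging to the primes p > p₀(M) is normal in G. It is metabelian by Theorem 1.2.1. The product of the others has bounded order by 4.1.3. ∎

*Proof of Theorem* 1.2.3. Apply Lemma 4.1.1 to [Γ,Γ]. We get x, y ∈ [Γ,Γ] such that z = [x,y] is nontrivial and central in Γ. Embed Γ in the group of unitriangular integer matrices of some size d. Let ν be a nonzero entry of z−1 on its first nonzero diagonal.

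Suppose that a prime p > max(p₀(M), d, |ν|) divides m, and let pᵉ be the exact power of p dividing m. The Sylow p-subgroup of Γ/Γᵐ is isomorphic to G = Γ/Γ^{pᵉ}.

Since p > d, the unitriangular group of size d over Z/pᵉ has exponent pᵉ, so G maps to it. The image of z there has order pᵉ, because p does not divide ν. So z has order pᵉ in G.

By 4.1.2, the images of x and y generate a Heisenberg p-group inside [G,G], with center central in G. By Theorem 1.2.4, G does not act effectively on M. ∎

## 5. Further questions

1. Fix e ≥ 2. For large p, is the derived length of a group of exponent pᵉ acting effectively on M bounded in terms of e alone? Theorem 1.2.4 applies only when a central commutator has the same order as its two entries.

2. In Theorem 1.2.3, is m itself bounded? The weights of 2.1.2 give nothing for high powers of a small prime.

3. What is the best function of n that can replace 4n+6 in Theorem 1.2.4?

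## References

[Bo] A. Borel et al., *Seminar on Transformation Groups*, Ann. of Math. Studies **46**, Princeton Univ. Press, 1960.

[Bre] G. E. Bredon, *Sheaf Theory*, 2nd ed., Grad. Texts in Math. **170**, Springer, 1997.

[Bro] E. H. Brown, Twisted tensor products, I, *Ann. of Math.* **69** (1959), 223–246.

[CMPS] B. Csikós, I. Mundet i Riera, L. Pyber and E. Szabó, On the number of stabilizer subgroups in a finite group acting on a manifold, arXiv:2111.14450.

[CPS] B. Csikós, L. Pyber and E. Szabó, Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent, arXiv:2204.13375.

[Gug] V. K. A. M. Gugenheim, On the chain-complex of a fibration, *Illinois J. Math.* **16** (1972), 398–414.

[HS] G. Hochschild and J.-P. Serre, Cohomology of group extensions, *Trans. Amer. Math. Soc.* **74** (1953), 110–134.

[Hup] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

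[Le1] I. J. Leary, The mod-p cohomology rings of some p-groups, *Math. Proc. Cambridge Philos. Soc.* **112** (1992), 63–75.

[Le2] I. J. Leary, A differential in the Lyndon–Hochschild–Serre spectral sequence, *J. Pure Appl. Algebra* **88** (1993), 155–168.

[MS] L. N. Mann and J. C. Su, Actions of elementary p-groups on manifolds, *Trans. Amer. Math. Soc.* **106** (1963), 115–126.

[Mor] J. W. Morgan, The algebraic topology of smooth algebraic varieties, *Publ. Math. IHÉS* **48** (1978), 137–204.

[Mun] I. Mundet i Riera, Actions of large finite groups on manifolds, arXiv:2303.07784.

[MSC] I. Mundet i Riera and C. Sáez-Calvo, Which finite groups act smoothly on a given 4-manifold?, arXiv:1901.04223.

[Sz1] D. R. Szabó, Special p-groups acting on compact manifolds, arXiv:1901.07319.

[Sz2] D. R. Szabó, Constructing highly symmetric compact manifolds and algebraic varieties, arXiv:2304.10366.
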